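\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\setlist{nosep}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Cox}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\Irr}{\mathcal J_{\mathrm{irr}}}
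\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}

\title[A short proof of the multiplicity-one criterion]
{A Short Proof of the Multiplicity-One Criterion for Toric Point Blow-Ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Bl_eX$ be the blow-up of a complete toric variety at the unit of
its torus.  Laface and Ugaglia found a criterion, based on the analytic
spreads of finitely many lattice ideals, for the Cox ring of $\Bl_eX$
to be generated in Rees multiplicity one.  We give a short proof of
their theorem.  After a monomial change of variables, the normal cone
over each coordinate stratum becomes a product, and its dimension can
be read off from the two factors.  We also note that their sufficient
conditions are necessary.
\end{abstract}

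\maketitle

\section*{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero.
Fix a complete toric variety $X=X_\Sigma$ of positive dimension, with
character lattice $M$ and primitive ray generators $v_1,\ldots,v_r$.
We write
\[
        R=\K[x_1,\ldots,x_r],
        \qquad
        \Irr=\Bigl(\prod_{v_i\notin\sigma}x_i:\sigma\in\Sigma\Bigr)
\]
for its Cox ring and its irrelevant ideal.  A lattice $L\subseteq\Z^r$
determines the ideal $I_L=(x^{u^+}-x^{u^-}:u\in L)$, where $u^+$ and
$u^-$ are the positive and negative parts of $u$.  The lattice is
\emph{positive} if it meets $\N^r$ only in $0$.  The unit $e$ of the
torus of $X$ is cut out by the \emph{toric-point ideal} $I_X=I_{L_X}$,
where
\[
 L_X=\bigl\{(\langle\chi,v_1\rangle,\ldots,\langle\chi,v_r\rangle):
 \chi\in M\bigr\}.
\]
Hausen--Keicher--Laface \cite{HKL-computing} described the Cox ring
$\Cox(\Bl_eX)$ as the saturated Rees algebra
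$R[t,(I_X^m:\Irr^\infty)t^{-m}:m\geq1]$.  Following \cite{LU}, we speak
of \emph{generation in Rees multiplicity one} when this algebra equals
$R[t,I_Xt^{-1}]$, that is, when
\begin{equation}
\label{eq:mult-one}
        I_X^m:\Irr^\infty=I_X^m
        \qquad\text{for all }m\geq1.
\end{equation}

For weighted projective planes these algebras are extended symbolic
Rees algebras of monomial curves.  Cutkosky \cite{Cutkosky} studied
them through the geometry of the blow-up, and Goto--Nishida--Watanabe
\cite{GNW} showed that they need not be Noetherian.
Castravet--Tevelev \cite{CT} applied such examples to
$\overline M_{0,n}$, and Gonz\'alez--Karu \cite{GK} found many more.
In the opposite direction, generation in low multiplicity was examined
by Hausen--Keicher--Laface \cite{HKL-weighted} for weighted projective
planes and by Laface--Ugaglia \cite{LU-minimal} for toric surfaces.

Laface--Ugaglia \cite{LU} recently obtained a criterion valid in every
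dimension, and applied it to fake weighted projective spaces and to
projective toric surfaces.  To state it, let $L_A$ be the image of
$L_X$ in $\Z^A$, for $A\subseteq[r]=\{1,\ldots,r\}$.  If $L_A$ is
positive, then $I_{L_A}$ lies in the ideal $\m_A$ of the origin of
$\K^A$, and its \emph{analytic spread} there is
\[
        \ell(I_{L_A})=\dim\F_A,
        \qquad\text{where}\quad
        \F_A=\bigoplus_{m\geq0}I_{L_A}^m/\m_AI_{L_A}^m .
\]
Localizing at $\m_A$ would not change the \emph{fiber cone} $\F_A$,
since $\m_A$ annihilates it.  Next, put
\[
        G=\gr_{I_X}(R)=\bigoplus_{m\geq0}I_X^m/I_X^{m+1},
        \qquad
        \Delta=x_1\cdots x_r,
\]
and let $\bar\Delta\in G_0=R/I_X$ be the image of $\Delta$.  Recall that
$G$ is \emph{unmixed} if $\dim G/\fq=\dim G$ for each of its associated
primes $\fq$.

\begin{maintheorem}[{Laface--Ugaglia \cite[Theorem~1]{LU}}]
\label{thm:criterion}
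The following two statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ell(I_{L_A})\leq|A|-1$ whenever $A\subseteq[r]$ is nonempty and
      $L_A$ is positive;
\item $\dim(G/\Delta G)<r$.
\end{enumerate}

Moreover, $\Cox(\Bl_eX)$ is generated in Rees multiplicity one provided
that $\bar\Delta$ is not a zero divisor in $G$.  This last hypothesis
holds if $G$ is unmixed and \textup{(i)}--\textup{(ii)} are satisfied.
\end{maintheorem}

Our purpose is to give a simpler proof of this theorem.  As in
\cite{LU}, the task is to find the dimension of the normal cone
$\Spec G$ over each coordinate stratum of $\K^r$.  The original
argument treats base and fiber separately.  It uses a transitive
quasitorus action to show that the fibers are all isomorphic.  It then
computes the generic fiber by choosing regular parameters, completing,
applying the Cohen structure theorem, and removing a partial character
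over an extension of the residue field; see \cite[Section~2]{LU}.

We replace these steps by one identity between binomials,
formula~\eqref{eq:binomial} below.  If the variables outside $A$ are
inverted and their $n$-th roots are adjoined, for a suitable $n$, then
a monomial substitution turns $I_X$ into the sum of $I_{L_A}$ and an
ideal in the other variables.  A finite cover of the whole normal cone
over the stratum is therefore a product.  One factor is $\Spec\F_A$.
The other is a normal cone in a torus of dimension $r-|A|$, so it has
dimension $r-|A|$ whatever its ideal may be.  In particular, we never
need to describe the intersection of $V(I_X)$ with the stratum.  With
\eqref{eq:mult-one} as the definition of multiplicity one, the proof
works over any field.

The stratification, and the idea of rescaling the variables after
extracting roots, come from \cite{LU}, where the rescaling is done over
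a field \cite[Lemma~2.4]{LU}.  Our observation is that it can be done
on the ambient space, before any passage to a point.  This is in the
spirit of the classical local description of a toric variety along an
orbit \cite[Chapter~5]{GKZ}.  For the assertion about zero divisors we
use the familiar initial-form argument, as in the comparison of
ordinary and symbolic powers by Robbiano--Valla \cite{RV}, in place of
the argument with extended Rees algebras in
\cite[Proposition~1.1]{LU}.

Standard arguments of the same kind give a converse, which is not
stated in \cite{LU}.  It plays no role in the proof of
Theorem~\ref{thm:criterion}.

\begin{maintheorem}
\label{thm:converse}
If $\Cox(\Bl_eX)$ is generated in Rees multiplicity one, then
$\bar\Delta$ is not a zero divisor in $G$, the ring $G$ is unmixed, and
conditions \textup{(i)}--\textup{(ii)} hold.
\end{maintheorem}

Section~\ref{sec:graded} recalls what we need about associated graded
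rings.  Section~\ref{sec:strata} contains the change of variables and
the proof of Theorem~\ref{thm:criterion}, and
Section~\ref{sec:converse} proves Theorem~\ref{thm:converse}.

\section{Associated graded rings and tensor products}
\label{sec:graded}

Here we gather the general algebra that enters the proof.  An
\emph{affine algebra} is a finitely generated $\K$-algebra.  We use
three textbook facts; see \cite{Eisenbud} and
\cite[Chapter~5]{HunekeSwanson}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:flat}
      If $S\to S'$ is flat and $\fa\subseteq S$ is an ideal, then
      $\gr_\fa(S)\otimes_SS'\cong\gr_{\fa S'}(S')$.
\item\label{F:cone}
      If $\fa$ is a proper ideal of an affine domain $S$, then
      $\dim\gr_\fa(S)=\dim S$.  Indeed, $\gr_\fa(S)$ is the quotient of
      the affine domain $S[t,\fa t^{-1}]$, of dimension $\dim S+1$, by
      the nonzero nonunit $t$.
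\item\label{F:dim}
      The dimension of nonzero affine algebras is additive under
      $\otimes_\K$ and is preserved by finite ring extensions.
\end{enumerate}

We also need that normal cones commute with products.  This too is well
known; for homogeneous ideals see H\`a--Trung--Trung
\cite[Proposition~3.2]{HTT}.  Its proof is linear algebra.

\begin{lemma}
\label{lem:product}
Let $\fa\subseteq S$ and $\fb\subseteq T$ be ideals in two
$\K$-algebras, and let $\fc$ be the ideal they generate in
$S\otimes_\K T$.  Then the natural map of graded
$S\otimes_\K T$-algebras
\[
        \gr_\fa(S)\otimes_\K\gr_\fb(T)
        \longrightarrow\gr_\fc(S\otimes_\K T)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Fix a degree $m$.  For $0\leq p\leq m$ choose a vector-space complement
$S_p$ to $\fa^{p+1}$ in $\fa^p$, and put $S_{m+1}=\fa^{m+1}$.  Define
$T_0,\ldots,T_{m+1}$ in the same way from $\fb$.  For $k\leq m+1$ we
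have
\[
        \fc^k=\sum_{p+q=k}\fa^p\otimes_\K\fb^q
             =\bigoplus_{p+q\geq k}S_p\otimes_\K T_q .
\]
So in degree $m$ both the source and the target are identified with
$\bigoplus_{p+q=m}S_p\otimes_\K T_q$, and the map becomes the identity.
\end{proof}

\section{Coordinate strata and a monomial change of variables}
\label{sec:strata}

Let $L\subseteq\Z^r$ be any lattice.  Fix $A\subseteq[r]$, let $B$ be
its complement, and let $L_A$ be the image of $L$ in $\Z^A$.  For an
integer $n\geq1$, consider the rings
\[
        T=\K[x_j^{\pm1/n}:j\in B],
        \qquad
        R'=T[x_i:i\in A].
\]
The ring $R'$ is flat over $R$, because it is free over the
localization $R[x_j^{-1}:j\in B]$.  We first show that in $R'$ the
variables of $I_L$ can be separated.

\begin{proposition}
\label{prop:separation}
For a suitable $n$ there are a proper ideal $\fb\subsetneq T$ and
elements $z_i\in R'$, $i\in A$, with $z_i/x_i$ a unit of $T$, such that
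\[
        I_LR'=(z^{a^+}-z^{a^-}:a\in L_A)+\fb R'.
\]
\end{proposition}

\begin{proof}
Lift a basis of $L_A$ to $L$, and choose a linear map
$\lambda:\Q^A\to\Q^B$ sending each basis vector to the $B$-part of its
lift.  Then $(a,\lambda(a))\in L$ for all $a\in L_A$, and so
\[
        L=\{(a,\lambda(a)+b):a\in L_A,\ b\in L\cap\Z^B\}.
\]
Let $\lambda_i\in\Q^B$, $i\in A$, be the columns of the matrix of
$\lambda$, and let $n$ be a common denominator of their entries.  Put
\[
        z_i=x_i\,x^{\lambda_i},
        \qquad
        \fb=(x^b-1:b\in L\cap\Z^B)\subseteq T.
\]
The ideal $\fb$ is proper, since its generators vanish when all the
$x_j^{1/n}$ are set equal to $1$.

For $u=(a,\lambda(a)+b)\in L$ we have $x^u=z^ax^b$.  Since the $A$-part
of $u^-$ is $a^-$, we also have $x^{u^-}=wz^{a^-}$ for a unit $w$ of
$T$.  Hence
\begin{equation}
\label{eq:binomial}
        x^{u^+}-x^{u^-}
        =x^{u^-}(x^u-1)
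        =w\bigl((z^{a^+}-z^{a^-})+z^{a^+}(x^b-1)\bigr).
\end{equation}
This gives the inclusion $\subseteq$.  The special cases $b=0$ and
$a=0$ give the inclusion $\supseteq$.
\end{proof}

\begin{example}
For comparison, take the ideal
\[
        I_L=(x_3^2x_5-x_1^2,\;x_2-x_1x_3,\;x_4-x_5)
\]
of \cite[Example~2.6]{LU}, with $A=\{1,2,3\}$.  Here we may choose
$n=2$ and $(z_1,z_2,z_3)=(x_1,\,x_2x_5^{1/2},\,x_3x_5^{1/2})$, and then
\[
        I_LR'=(z_3^2-z_1^2,\;z_2-z_1z_3)+(x_4x_5^{-1}-1).
\]
\end{example}

Let $O_A=\Spec\K[x_j^{\pm1}:j\in B]$ be the stratum of $\Spec R$ given
by $x_i=0$ for $i\in A$ and $x_j\neq0$ for $j\in B$.  Its preimage in
the normal cone $\Spec\gr_{I_L}(R)$ is
\[
        C_A=\Spec\bigl(\gr_{I_L}(R)\otimes_R\K[O_A]\bigr).
\]
The dimension formula of \cite[Theorem~2.7]{LU} now follows by base
change.

\begin{theorem}
\label{thm:dimension}
If $L_A$ is positive, then $\dim C_A=\ell(I_{L_A})+r-|A|$.  Otherwise
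$C_A$ is empty.
\end{theorem}

\begin{proof}
Keep the notation of Proposition~\ref{prop:separation}.  Put
$S=\K[z_i:i\in A]$, and regard $I_{L_A}$ and $\m_A$ as ideals of this
polynomial ring.  Then $R'=S\otimes_\K T$, so \ref{F:flat},
Proposition~\ref{prop:separation} and Lemma~\ref{lem:product} give an
isomorphism of $R'$-algebras
\[
        \gr_{I_L}(R)\otimes_RR'
        \cong\gr_{I_{L_A}}(S)\otimes_\K\gr_\fb(T).
\]
Reduce it modulo the ideal $(x_i:i\in A)=(z_i:i\in A)$ of $R'$, whose
quotient ring is $T$.  We obtain
\begin{equation}
\label{eq:product}
        \gr_{I_L}(R)\otimes_RT
        \cong
        \bigl(\gr_{I_{L_A}}(S)\otimes_SS/\m_A\bigr)
        \otimes_\K\gr_\fb(T).
\end{equation}
Since $T$ is free of rank $n^{|B|}$ over $\K[O_A]$, the left side is a
finite extension of the coordinate ring of $C_A$.

If $L_A$ is not positive, then $I_{L_A}$ contains $z^a-1$ for some
nonzero $a\in\N^A$.  Thus $I_{L_A}+\m_A=S$, the first factor on the
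right of \eqref{eq:product} is zero, and $C_A$ is empty.  If $L_A$ is
positive, then $I_{L_A}\subseteq\m_A$ and the first factor is $\F_A$,
of dimension $\ell(I_{L_A})$.  The second factor has dimension
$\dim T=r-|A|$ by \ref{F:cone}, and we conclude by \ref{F:dim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Take $L=L_X$ and write $I=I_X$.  As a set, $\Spec(G/\Delta G)$ is the
union of the finitely many locally closed subsets $C_A$ with
$A\neq\varnothing$.  Hence (ii) says that $\dim C_A<r$ for all such
$A$.  By Theorem~\ref{thm:dimension}, this is (i).

Suppose that $\bar\Delta$ is not a zero divisor, and let
$f\in R\setminus I^m$.  Then $f\in I^p\setminus I^{p+1}$ for some $p$
with $0\leq p<m$.  The class of $f$ in $G_p$ stays nonzero after
multiplication by any power of $\bar\Delta$.  So for every $k$ the
element $\Delta^kf$ lies outside $I^{p+1}$, and hence outside $I^m$.
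Since $\Delta\in\Irr$, we get $f\notin I^m:\Irr^\infty$, which proves
\eqref{eq:mult-one}.

Lastly, let $G$ be unmixed and assume (ii).  By \ref{F:cone}, each
associated prime $\fq$ of $G$ satisfies
$\dim G/\fq=r>\dim G/\Delta G$, so it cannot contain $\bar\Delta$.
Therefore $\bar\Delta$ is not a zero divisor.
\end{proof}

\section{Necessity of the conditions}
\label{sec:converse}

The converse holds because $V(I_X)$ meets the coordinate hyperplanes
only inside the irrelevant locus.  Granting this, the statement about
$\bar\Delta$ is an analogue of the theorem of Robbiano--Valla \cite{RV}
that the powers of a prime ideal are all primary exactly when the
pieces of its associated graded ring are torsion-free.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Write $I=I_X$.  Let $y\in\K^r$ be a point of $V(I)\setminus V(\Irr)$,
and put $A=\{i:y_i=0\}$.  The $v_i$ with $i\in A$ lie in a single cone
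of $\Sigma$.  This cone is strongly convex, so some $u\in L_X$ has
$u_i>0$ for all $i\in A$.  Then $y^{u^+}=y^{u^-}\neq0$, which forces
$A=\varnothing$.  Thus $V(I)\cap V(\Delta)\subseteq V(\Irr)$.

By the Nullstellensatz, for each $m\geq1$ a power of $\Irr$ is
contained in $I^m+(\Delta)$.  Together with \eqref{eq:mult-one}, this
gives
\[
        I^m:\Delta\subseteq I^m:\Irr^\infty=I^m.
\]
So multiplication by $\Delta$ is injective on $R/I^m$, and in
particular on its submodule $G_{m-1}$.  Hence $\bar\Delta$ is not a
zero divisor in $G$.  Since $\dim G=r$, condition (ii) follows, and so
does (i) by Theorem~\ref{thm:criterion}.

It remains to see that $G$ is unmixed.  The scheme $\Spec G_\Delta$ is
the normal cone of the subgroup $\Spec\K[\Z^r/L_X]$ of the torus
$(\K^*)^r$.  In characteristic zero this subgroup is smooth, so
$\Spec G_\Delta$ is its normal bundle and is smooth of pure dimension
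$r$.  An associated prime $\fq$ of $G$ does not contain $\bar\Delta$,
so it extends to an associated prime of $G_\Delta$.  Consequently
$\dim G/\fq=\dim G_\Delta/\fq G_\Delta=r$.
\end{proof}

\end{document}
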